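\documentclass[12pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}[1]{\bm{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
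\newcommand{\e}{\varepsilon}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\norm}[2]{\left\|{#1}\right\|_{#2}}

\title{Multi-parameter identification in linear elasticity\\ from one component of the internal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article deals with the recovery of elastic parameter maps when only one Cartesian component of the displacement is measured, as is typical in ultrasound elastography. The other components become unknowns and the problem is no longer linear. In dimensions two and three, we prove that for a generic smooth medium and generic loads, $n+1$ such scalar fields determine $n$ parameter maps up to a common constant factor. No boundary information is used, and a H\"older $L^2$-stability estimate holds. Thus two fields determine the shear modulus, three determine both Lam\'e parameters, and twenty-two determine a fully anisotropic tensor in dimension three.

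These numbers are optimal: with $n$ fields, local uniqueness fails. The uniqueness proof shows that two media producing the same generic data have linearized data maps with the same range, and then reads the unmeasured strain from the symbols of these maps.
\end{abstract}

\tableofcontents

\section{Introduction}

We study an inverse problem for the static system of linear elasticity
\begin{equation}\label{eq:elas}
-\div(\g C:\cE(\g u))=\g 0,\qquad \cE(\g u):=\tfrac12(\nabla\g u+\nabla\g u^T),
\end{equation}
in a bounded connected Lipschitz domain $\Omega\subset\R^d$, with $d=2$ or $3$. The body is loaded $m$ times, which produces $m$ solutions $\g u^1,\dots,\g u^m$. In a subdomain $D$ we observe their \emph{axial} components
\[
u^1_d,\ \dots,\ u^m_d,
\]
and we want to find $\g C$ in $D$. The lateral components, the loads and the boundary values of $\g C$ are all unknown.

The tensor has the form $\g C(x)=\sum_{k=1}^n\mu_k(x)\g C_k$, with known constant tensors $\g C_k$. We treat three models, where $\g I$ is the fourth-order identity tensor and $I$ is the identity matrix.
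\begin{itemize}
\item[(M1)] $\g C=\mu\,(2\g I+\alpha I\otimes I)$ with a known constant $\alpha>-2/d$. Here $n=1$.
\item[(M2)] $\g C=2\mu\g I+\lambda I\otimes I$. Here $n=2$.
\item[(M3)] $\g C$ is fully anisotropic. Here $n=6$ if $d=2$, and $n=21$ if $d=3$.
\end{itemize}

\subsection{Scientific context}

Elastography images the stiffness of a tissue from its internal motion \cite{doyley}. Its mathematical theory assumes that the whole displacement vector is known. The equation \eqref{eq:elas} is then linear in $\g C$. Uniqueness and stability results for isotropic media can be found in \cite{barbone,mclaughlin,bbim,difazio,abms}. Bal, Monard and Uhlmann \cite{bmu} reconstruct a fully anisotropic tensor in dimension three under rank conditions that require at least $13$ vector fields, that is, $39$ scalar functions. Bretin, Kacedan and Seppecher \cite{bks} treat general $n$-parameter models. They obtain an $L^2$-stability estimate under a left-invertibility condition that requires at least $n$ vector fields, and they test the models (M1)--(M3) numerically.

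An ultrasound probe, however, measures the displacement much more accurately along its beam than across it. In practice the lateral components are estimated from an incompressibility assumption \cite{lubinski} or by a regularized inversion \cite{spreme}. The use of a single component is mentioned as a perspective at the end of \cite{abms}. To our knowledge, it was not known whether one component determines the parameters in any of the three models.

The difficulty is that the unknown parameters multiply the unknown lateral strains. An analysis of the linearized problem only excludes media close to the true one. The purpose of this paper is to exclude all other smooth media, with the smallest possible number of measurements.

Our argument transposes to PDEs an idea from the identifiability of tensor decompositions: if a generic point has two representations, then the two corresponding tangent spaces coincide \cite{cc,co}. The use of differential algebra for identifiability is classical for ordinary differential equations \cite{lg}. Algebraic methods have also been used to recover generic anisotropic tensors from wave speeds \cite{dilv}, which are a different type of data.

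\subsection{The axial inverse problem}

Let $\Sy$ be the space of symmetric $d\times d$ matrices and $\T$ the space of symmetric linear maps of $\Sy$. We denote by $V\subset\T$ the span of the $\g C_k$, and by $V_+$ the set of its positive definite elements. We write $a\odot b:=(a\otimes b+b\otimes a)/2$. The acoustic matrix $A(\xi)$ of $\g C$ is defined by $A(\xi)a:=(\g C:(a\odot\xi))\,\xi$.

\begin{definition}
A \emph{state} on an open set $D$ is a pair $(\g C,\g u)$, where $\g C\in\cC^\infty(D,V_+)$ and $\g u=(\g u^1,\dots,\g u^m)$ is a family of smooth solutions of \eqref{eq:elas} in $D$. Two states are \emph{equivalent} if $\tilde{\g C}=t\g C$ for a constant $t>0$ and $\cE(\tilde{\g u}^\ell)=\cE(\g u^\ell)$ for all $\ell$.
\end{definition}

One cannot expect to determine a state better than up to equivalence. Once the axial components are given, there are $dm$ equations for $n+(d-1)m$ unknown functions, so the system is overdetermined exactly when $m\geq n+1$. We prove that this count gives the true threshold for generic states (Theorems \ref{theo:main} and \ref{theo:sharp}). The minimal numbers of axial fields are therefore
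\begin{center}
\begin{tabular}{l|ccc}
 & (M1) & (M2) & (M3)\\ \hline
$d=2$ & 2 & 3 & 7\\
$d=3$ & 2 & 3 & 22
\end{tabular}
\end{center}

\subsection{Paper outline}

In Section \ref{sec:alg}, we give an algebraic formulation of the problem and state the corresponding uniqueness theorem. In Section \ref{sec:stab}, we deduce uniqueness and $L^2$-stability for smooth media. Section \ref{sec:proof} contains the proof of the algebraic theorem. In Section \ref{sec:sharp}, we show that $n$ fields are not enough. Three elementary lemmas are proved in the appendix.

\section{The algebraic formulation of the inverse problem}\label{sec:alg}

Since $A(e_d)$ is invertible, the system \eqref{eq:elas} can be solved for $\partial_d^2\g u^\ell$. All the derivatives of a state are thus expressed in terms of the \emph{free derivatives}
\[
\partial^\gamma\mu_k\quad(\text{all }\gamma),\qquad \partial^\gamma u^\ell_i\quad(\gamma_d\leq1).
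\]
By the Cauchy--Kovalevskaya theorem, finitely many of them can be prescribed arbitrarily at a point, provided that $\g C$ is positive there.

Let $\cR$ be the ring of real polynomials in the free derivatives, regarded as indeterminates, with $\det A(e_d)$ inverted. It carries $d$ commuting derivations $\partial_1,\dots,\partial_d$, for which \eqref{eq:elas} holds. Evaluating an element of $\cR$ on a state gives a smooth function. We denote by $K$ the fraction field of $\cR$, and by $K_0\subset K$ the subfield generated by the $\partial^\gamma\mu_k$. The pair $(\g C,\g u)$, with entries in $K$, is the \emph{generic state}.

\begin{definition}
A \emph{competitor} consists of a differential field $F\supset K$, a tensor $\tilde{\g C}\in V\otimes F$ and vectors $\tilde{\g u}^1,\dots,\tilde{\g u}^m\in F^d$ such that
\begin{equation}\label{eq:comp}
\div(\tilde{\g C}:\cE(\tilde{\g u}^\ell))=\g 0,\qquad \tilde u^\ell_d=u^\ell_d,\qquad \ell=1,\dots,m,
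\end{equation}
and $\Delta(\tilde{\g C}):=\det\tilde{\g C}\,\det\tilde A(e_d)\neq0$. It is \emph{trivial} if $\tilde{\g C}=\beta\g C$ with $\nabla\beta=0$, and $\cE(\tilde{\g u}^\ell)=\cE(\g u^\ell)$ for all $\ell$.
\end{definition}

\begin{theorem}\label{theo:alg}
In each of the models (M1)--(M3), if $m=n+1$, then every competitor is trivial.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first convert this statement into an identity between smooth functions. For two states, let $\Xi_1,\dots,\Xi_q$ be the entries of
\begin{equation}\label{eq:Xi}
(\tr\g C)\tilde{\g C}-(\tr\tilde{\g C})\g C,\qquad
\tr\g C\,\nabla\tr\tilde{\g C}-\tr\tilde{\g C}\,\nabla\tr\g C,\qquad
\cE(\tilde{\g u}^\ell-\g u^\ell).
\end{equation}
On a connected open set, they all vanish if and only if the states are equivalent.

\begin{corollary}\label{cor:identity}
Let $m=n+1$. There exist a nonzero $P\in\cR$ and integers $N,k_0\geq1$ such that any two states satisfy
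\begin{equation}\label{eq:identity}
P(\g C,\g u)\,\big(\Delta(\tilde{\g C})\,\Xi_j\big)^N=\sum_{\ell=1}^m\sum_{|\gamma|\leq k_0}Q_{j\ell\gamma}\,\partial^\gamma(\tilde u^\ell_d-u^\ell_d),\qquad j=1,\dots,q.
\end{equation}
The $Q_{j\ell\gamma}$ are fixed polynomials in $1/\det A(e_d)$ and in the derivatives of order at most $k_0$ of the two states.
\end{corollary}

\begin{proof}
Consider the polynomial ring over $\cR$ in all the derivatives of new indeterminates $\tilde\mu_k$ and $\tilde u^\ell_i$. Let $\mathcal I$ be the differential ideal generated by the equations \eqref{eq:comp}. Fix $j$, and suppose that $\mathcal I$ does not meet the multiplicative set
\[
\{P\,(\Delta(\tilde{\g C})\,\Xi_j)^N\ :\ P\in\cR\setminus\{0\},\ N\geq0\}.
\]
In characteristic zero, a differential ideal that is maximal among those avoiding a multiplicative set is prime \cite{kolchin}. Choose such an ideal containing $\mathcal I$. The fraction field of the quotient contains $K$ and carries a competitor with $\Xi_j\neq0$, which contradicts Theorem \ref{theo:alg}.

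Hence $P_j(\Delta(\tilde{\g C})\,\Xi_j)^{N_j}\in\mathcal I$ for some $P_j\neq0$ and some $N_j$. We take $P:=\prod_jP_j$ and $N\geq\max_j N_j$. When we evaluate on two states, the terms coming from the first equation of \eqref{eq:comp} vanish, and \eqref{eq:identity} remains.
\end{proof}

\section{Uniqueness and $L^2$-stability estimates}\label{sec:stab}

Let
\[
\cX:=\cC^\infty(\overline\Omega,V_+)\times H^{1/2}(\partial\Omega,\R^d)^m.
\]
A pair $(\g C,\g g)\in\cX$ defines a state on $\Omega$, obtained by solving \eqref{eq:elas} with $\g u^\ell=\g g^\ell$ on $\partial\Omega$.

\begin{theorem}\label{theo:main}
Consider one of the models (M1)--(M3), let $m=n+1$, and let $D\Subset\Omega$ be a connected Lipschitz domain. There is an open and dense set $\cG\subset\cX$ such that the state $(\g C,\g u)$ defined by any element of $\cG$ has the following properties.
\begin{enumerate}
\item Every state $(\tilde{\g C},\tilde{\g u})$ on $D$ with $\tilde u^\ell_d=u^\ell_d$ for $\ell=1,\dots,m$ is equivalent to $(\g C,\g u)$ on $D$.
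\item There is $\theta>0$ and, for each $M>0$, a constant $c>0$ such that every state on $D$ with
\[
\|\tilde{\g C}\|_{W^{k_0,\infty}(D)}+\|\tilde{\g C}^{-1}\|_{L^\infty(D)}+\norm{\tilde{\g u}}{W^{k_0+1,\infty}(D)}\leq M
\]
satisfies
\[
\inf_{t>0}\|\tilde{\g C}-t\g C\|_{L^2(D)}+\sum_{\ell=1}^m\|\cE(\tilde{\g u}^\ell-\g u^\ell)\|_{L^2(D)}\leq c\,\Big(\sum_{\ell=1}^m\|\tilde u^\ell_d-u^\ell_d\|_{L^2(D)}\Big)^\theta .
\]
\end{enumerate}
\end{theorem}

Genericity is required of the true state only. The second state need not be generic, close to the first one, or produced by the same loads.

\begin{proof}
Let $p\in\cC^\infty(\Omega)$ be the value of $P$ on the state $(\g C,\g u)$. We define $\cG$ as the set of pairs for which $p$ has no zero of infinite order in $\overline D$. By compactness, this means that for some $s\geq1$,
\begin{equation}\label{eq:order}
\sum_{|\gamma|\leq s}|\partial^\gamma p|>0\quad\text{on }\overline D.
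\end{equation}
By interior regularity, $p$ depends continuously on $(\g C,\g g)$ in $\cC^\infty(\Omega)$. Thus $\cG$ is open.

To prove density, fix $x_0\in\Omega$. We approximate $\g C$ by a polynomial tensor, which is positive on a connected neighborhood $\Omega'$ of $\overline\Omega$. After a further small perturbation of its coefficients, $P$ evaluated at $x_0$ is a nonzero polynomial in the free derivatives of $\g u$. The Lax--Malgrange theorem \cite{malgrange} states that, for an elliptic system with analytic coefficients in $\Omega'$, any solution in a small ball is a $\cC^\infty$ limit of solutions in $\Omega'$. Together with the Cauchy--Kovalevskaya theorem, it shows that the linear map sending $\g g$ to any finite list of free derivatives of $\g u$ at $x_0$ is onto. Hence $p(x_0)\neq0$ for a dense set of $\g g$. For these $\g g$, the function $p$ is analytic and nonzero on the connected set $\Omega$, so that $(\g C,\g g)\in\cG$.

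1. By \eqref{eq:order}, $p\neq0$ on a dense subset of $D$. By \eqref{eq:identity}, all the $\Xi_j$ vanish on this subset, and then on $D$.

2. Call $\eta:=\sum_\ell\|\tilde u^\ell_d-u^\ell_d\|_{L^2(D)}$. We may assume $0<\eta\leq1$. By interpolation, $\|\tilde u^\ell_d-u^\ell_d\|_{W^{k_0,\infty}(D)}\leq c\,\eta^{\theta_1}$ with $\theta_1>0$. As $\Delta(\tilde{\g C})$ is bounded from below, \eqref{eq:identity} gives
\[
|p|\,|\Xi_j|^N\leq c\,\eta^{\theta_1}\quad\text{in }D.
\]
Near each point of $\overline D$, some directional derivative of $p$ of order at most $s$ does not vanish. The one-dimensional sublevel set estimate then yields $|\{x\in D:|p(x)|<\rho\}|\leq c\rho^{1/s}$ for $\rho\leq1$. Since $\Xi_j$ is bounded,
\[
\norm{\Xi_j}{L^2(D)}^2\leq c\rho^{1/s}+c\,(\eta^{\theta_1}/\rho)^{2/N}.
\]
The choice $\rho=\eta^{\theta_1/2}$ gives $\norm{\Xi_j}{L^2(D)}\leq c\eta^\theta$. With $\beta:=\tr\tilde{\g C}/\tr\g C$, this bounds $\tilde{\g C}-\beta\g C$, $\nabla\beta$ and $\cE(\tilde{\g u}^\ell-\g u^\ell)$ in $L^2(D)$. We conclude by the Poincar\'e inequality, with $t$ the mean value of $\beta$.
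\end{proof}

\begin{remark}
If $\g C$ is analytic and $p$ is nonzero at one point, then both conclusions hold in every connected Lipschitz subdomain $D\Subset\Omega$. Taking an exhaustion of $\Omega$, we also see that the first conclusion holds in the whole of $\Omega$ for a residual subset of $\cX$.
\end{remark}

\begin{example}
An incompressible sheet in plane stress is described by (M1) with $d=2$ and $\alpha=2$. Its shear modulus is generically determined, up to a constant factor, by the axial displacements of two static experiments.
\end{example}

\begin{example}\label{ex:homog}
Some condition on the medium is necessary. Let $\g C$ be constant, isotropic and positive, and let $D$ be convex. Given $u_d$, the system \eqref{eq:elas} is a constant-coefficient system for the lateral components. By formula \eqref{eq:biso} below, its algebraic compatibility conditions are generated by the biharmonic equation for $u_d$. On a convex set these conditions suffice for solvability \cite[Section 7.6]{hormander}. The axial components are therefore exactly the biharmonic functions, whatever $\lambda/\mu$ is. No number of axial fields in $D$ determines the Poisson ratio of such a medium.
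\end{example}

\section{Tangent spaces and proof of Theorem \ref{theo:alg}}\label{sec:proof}

Throughout this section we fix a competitor in a field $F$. We write $\e^\ell:=\cE(\g u^\ell)$ and $\tilde\e^\ell:=\cE(\tilde{\g u}^\ell)$. Note that $\tilde\e^\ell_{dd}=\e^\ell_{dd}$.

\subsection{The tangency condition}

Let $\cD:=F[\partial_1,\dots,\partial_d]$ be the ring of differential operators over $F$. Let $\Psi$ be the ring of formal series $a=\sum_{j\leq j_0}a_j$, where $a_j\in F(\xi)$ is homogeneous of degree $j$ in $\xi=(\xi_1,\dots,\xi_d)$, with the product
\begin{equation}\label{eq:product}
a\circ b:=\sum_\gamma\frac1{\gamma!}\,\partial_\xi^\gamma a\ \partial^\gamma b .
\end{equation}
Here $\partial^\gamma$ acts on the coefficients. We embed $\cD$ in $\Psi$ by $\partial_i\mapsto\xi_i$.

The \emph{principal part} of a nonzero matrix over $\Psi$ is its homogeneous component of highest degree. If it has a right inverse, then so does the matrix, by a Neumann series. In particular $\Psi$ is a skew field. Columns whose principal parts are independent over $F(\xi)$ are independent for right multiplication by $\Psi$.

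The operator $L:=\div(\g C:\cE(\cdot))$ has principal part $A(\xi)$, so it is invertible over $\Psi$. The row $R:=e_d\cdot L^{-1}\div$ acts on symmetric matrices. It has order $-1$, and its principal part is $\sigma\mapsto r:\sigma$, where
\[
r:=b\odot\xi,\qquad b:=A(\xi)^{-1}e_d .
\]
Up to sign, the linearized data map is the $m\times n$ matrix
\[
T_{\ell k}:=R\circ(\g C_k:\e^\ell).
\]
The competitor defines $\tilde L$, $\tilde R$, $\tilde r$ and $\tilde T$ in the same way. In the next lemma, we allow the $\g C_k$ to be non-constant and $m$ to be arbitrary.

\begin{lemma}\label{lem:tangent}
Let $F_0\subset F$ be a differential subfield. Assume that $\g C=\sum_{k=1}^n\mu_k\g C_k$ and $\tilde{\g C}=\sum_{k=1}^n\tilde\mu_k\g C_k$ with $\g C_k\in\T\otimes F_0$, and that the $\partial^\gamma\mu_k$ are algebraically independent over $F_0$. Assume also that the right span of the columns of $T$ contains $n$ vectors with independent principal parts $g_1,\dots,g_n\in F(\xi)^m$. Then, for every $k$,
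\[
\big(\tilde r:\g C_k:\tilde\e^\ell\big)_{\ell=1,\dots,m}\in\operatorname{span}_{F(\xi)}(g_1,\dots,g_n).
\]
\end{lemma}

\begin{proof}
Let $\delta:F\to\Omega_{F/F_0}$ be the universal derivation into the space of K\"ahler differentials. This space is a left $\cD$-module, with $\partial_i(a\,\delta a')=\partial_ia\,\delta a'+a\,\delta(\partial_ia')$; see \cite{johnson}. In characteristic zero, algebraically independent elements have linearly independent differentials. Hence $\delta\mu_1,\dots,\delta\mu_n$ are independent over $\cD$. They remain independent over $\Psi$ in $\Psi\otimes_\cD\Omega_{F/F_0}$, because $\Psi$ is an extension of the Ore field of fractions of $\cD$.

Applying $\delta$ to \eqref{eq:elas} gives
\[
L\,\delta\g u^\ell=-\sum_k\div\big((\g C_k:\e^\ell)\,\delta\mu_k\big),
\]
so that $\delta u^\ell_d=-\sum_kT_{\ell k}\,\delta\mu_k$. The same computation applies to the competitor. Since $\tilde u^\ell_d=u^\ell_d$, we obtain
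\[
T\,\delta\g\mu=\tilde T\,\delta\tilde{\g\mu}.
\]
If a row $Y\in\Psi^m$ satisfies $Y\tilde T=0$, then $YT\delta\g\mu=0$, and so $YT=0$. By duality, the right span of the columns of $T$ is contained in that of $\tilde T$, which has dimension at most $n$.

The vector in the statement is either zero or the principal part of the $k$-th column of $\tilde T$. If it were outside the span of the $g_i$, the right span of the columns of $\tilde T$ would contain $n+1$ independent vectors.
\end{proof}

\subsection{The isotropic models}

For an isotropic tensor, set $\kappa:=(\lambda+\mu)/(\lambda+2\mu)$. Then
\begin{equation}\label{eq:biso}
b=\frac{|\xi|^2e_d-\kappa\,\xi_d\,\xi}{\mu|\xi|^4},\qquad
r:\sigma=\frac{c_\kappa(\sigma)}{\mu|\xi|^4},\qquad
c_\kappa(\sigma):=|\xi|^2(\sigma\xi)_d-\kappa\,\xi_d\,(\sigma\xi\cdot\xi).
\end{equation}
For the generic state, $\kappa\notin\{0,1\}$. For the competitor, $\Delta(\tilde{\g C})\neq0$ ensures that $\tilde\kappa$ is defined and different from $1$.

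\begin{lemma}\label{lem:cubic}
Let $\kappa\notin\{0,1\}$. The map $c_\kappa$ is injective on symmetric matrices. The cubics $c_\kappa(\sigma^1)$ and $c_\kappa(\sigma^2)$ are coprime for a generic pair of symmetric matrices, and also for a generic pair of traceless ones.
\end{lemma}

\begin{proof}
If $c_\kappa(\sigma)=0$, then $|\xi|^2$ divides $\sigma\xi\cdot\xi$, so $\sigma=sI$. As $c_\kappa(I)=(1-\kappa)\xi_d|\xi|^2$, we get $s=0$.

For the second claim, it is enough to find one traceless pair such that the restrictions of the two cubics to the plane $(\xi_1,\xi_d)$ have a nonzero resultant. For $2e_1\odot e_d$ and $e_d\otimes e_d-e_1\otimes e_1$, these restrictions are
\[
\xi_1\big(\xi_1^2+(1-2\kappa)\xi_d^2\big)\quad\text{and}\quad \xi_d\big((1+\kappa)\xi_1^2+(1-\kappa)\xi_d^2\big).
\]
They have no common root, since $\kappa\neq1$ and $(1+\kappa)(1-2\kappa)-(1-\kappa)=-2\kappa^2\neq0$.
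\end{proof}

\begin{proposition}\label{prop:one}
In model (M1) or (M2), if $m\geq2$ and $\tilde\lambda/\tilde\mu=\lambda/\mu$, then the competitor is trivial.
\end{proposition}

\begin{proof}
Call $\alpha:=\lambda/\mu$, and let $F_0$ be the differential field generated by $\alpha$ over $\R$. Both tensors are multiples of $\g C_1:=2\g I+\alpha I\otimes I$, and the derivatives of $\mu$ are algebraically independent over $F_0$. We apply Lemma \ref{lem:tangent} with one parameter and with the first two fields. It gives $f\in F(\xi)$ such that
\[
c_\kappa(\g C_1:\tilde\e^\ell)=f\,c_\kappa(\g C_1:\e^\ell),\qquad\ell=1,2.
\]
The entries of $\e^1$ and $\e^2$ are algebraically independent over $K_0$, so the two cubics on the right are coprime. Therefore $f\in F$, and $\tilde\e^\ell=f\e^\ell$ by injectivity. The entry $dd$ shows that $f=1$. The same argument applies to any pair of fields, so $\tilde\e^\ell=\e^\ell$ for all $\ell$.

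With $\beta:=\tilde\mu/\mu$ and $\sigma:=\g C:\e^1$, we now have $\div\sigma=\div(\beta\sigma)=\g 0$. Thus $\sigma\nabla\beta=\g 0$. As $\det\sigma\neq0$, this gives $\nabla\beta=\g 0$.
\end{proof}

This proves Theorem \ref{theo:alg} for (M1). For (M2), it remains to identify the Poisson ratio.

\begin{proposition}
In model (M2), if $m=3$, then $\tilde\lambda/\tilde\mu=\lambda/\mu$.
\end{proposition}

\begin{proof}
Up to nonzero factors, the principal parts of the two columns of $T$ are
\[
g_1=(\tr\e^\ell)_\ell,\qquad g_2=(c_\kappa(\e^\ell))_\ell .
\]
For $a=1,2$, set $s_a:=\tr\e^a/\tr\e^3$ and
\[
E^a:=\e^a-s_a\e^3,\qquad \tilde E^a:=\tilde\e^a-s_a\tilde\e^3 .
\]
Then $(E^1,E^2)$ is a generic traceless pair, and $\tilde E^a_{dd}=E^a_{dd}\neq0$. In particular $g_1$ and $g_2$ are independent. Lemma \ref{lem:tangent}, with $F_0=\R$, shows that $(\tr\tilde\e^\ell)_\ell$ and $(c_{\tilde\kappa}(\tilde\e^\ell))_\ell$ belong to their span. Hence there are $f,f'\in F(\xi)$ such that
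\[
\tr\tilde E^a=f'\,c_\kappa(E^a),\qquad c_{\tilde\kappa}(\tilde E^a)=f\,c_\kappa(E^a),\qquad a=1,2.
\]
By coprimality, $f$ and $f'$ are polynomials. Comparing degrees gives $f'=0$ and $f\in F$. The second relation reads
\[
|\xi|^2\big((\tilde E^1-fE^1)\xi\big)_d=\xi_d\,\big((\tilde\kappa\tilde E^1-f\kappa E^1)\xi\cdot\xi\big).
\]
The matrix $\tilde\kappa\tilde E^1-f\kappa E^1$ is therefore a multiple of $I$. It is traceless, so it vanishes, and then $(\tilde E^1-fE^1)e_d=\g 0$. The entries $dd$ of these two relations give $f=1$ and $\tilde\kappa=\kappa$.
\end{proof}

\subsection{The fully anisotropic model}

In this model, the principal part of $T$ has rank $\dim\Sy<n$. We must expand two orders further to find $n$ independent principal parts.

Let $J$ be the $K_0$-vector space of the triples $z=(\e,\nabla\e,\nabla^2\e)$ obtained by giving arbitrary values to the free derivatives of order at most three of a single displacement field. Let $J_2\subset J$ be defined by $\e=0$, and $J_3\subset J_2$ by $\nabla\e=0$. Denote by $\cH_j$ the space of homogeneous polynomial fields $h(y)$ of degree $j$ such that $A(\partial_y)h=0$, the coefficients being frozen. Then
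\[
J/J_2\simeq\Sy,\qquad J_2/J_3\simeq\cH_2,\qquad J_3\simeq\cH_3 .
\]
These spaces have dimensions $3,4,4$ if $d=2$, and $6,15,21$ if $d=3$. In both cases,
\begin{equation}\label{eq:dims}
\dim J/J_3\leq n+1\leq\dim J .
\end{equation}
The fields $\g u^\ell$ define $m$ vectors $z^\ell\in J\otimes K$, whose coordinates are algebraically independent over $K_0$.

We say that a subspace $S\subset E\otimes k(\xi)$ \emph{spans} the $k$-vector space $E$ if no nonzero linear form on $E$ vanishes on $S$. Equivalently, $E$ is generated by the coefficients of the polynomial vectors of $S$. This property is not affected by an extension of $k$.

\begin{lemma}\label{lem:forms}
There are $n$ independent linear forms $\phi_1,\dots,\phi_n$ on $J\otimes K_0(\xi)$ with the following properties.
\begin{enumerate}
\item Each vector $(\phi_i(z^\ell))_\ell$, if nonzero, is the principal part of an element of the right span of the columns of $T$.
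\item The common kernel $S$ of the $\phi_i$ is contained in $J_2\otimes K_0(\xi)$, and it spans $J_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of the forms.} We identify the columns of $n$ operators with the elements $\g P$ of $\T\otimes\Psi$. In an orthonormal basis of $\Sy$, we write $R\circ\g P$ for the vector $(\sum_aR_a\circ\g P_{aa'})_{a'}$. By \eqref{eq:product},
\begin{equation}\label{eq:leibniz}
(T\g P)_\ell=\sum_\gamma\frac1{\gamma!}\,\partial^\gamma\e^\ell:\big((\partial^\gamma_\xi R)\circ\g P\big).
\end{equation}
Let $U$ be the span of the $\partial_{\xi_i}r$. It contains $r$, by Euler's identity. Consider the subspaces
\[
\T_1:=\{\g B:\ \g B:r=0\}\ \supset\ \T_2:=\{\g B:\ \g B:U=0\}
\]
of $\T\otimes K_0(\xi)$. Choose a basis of $\T\otimes K_0(\xi)$ adapted to this flag, made of elements that are homogeneous of degree zero. It splits into three groups.

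If $\g B$ is a basis element outside $\T_1$, we take $\g P=\g B$. The component of degree $-1$ of \eqref{eq:leibniz} is $\e^\ell:\g B:r$. As $\g B\mapsto\g B:r$ is onto, the forms of this first group are a basis of the dual of $J/J_2$.

For the same reason, the operator $\g P\mapsto R\circ\g P$ has a right inverse of order $1$, with coefficients in $K_0$. If $\g B\in\T_1$, then $R\circ\g B$ has order at most $-2$. We can thus correct $\g B$ by a term of order at most $-1$ to obtain $\g P$ with $R\circ\g P=0$. For $\g B$ in the second group, \eqref{eq:leibniz} then starts in degree $-2$, with the form
\[
\sum_i\partial_i\e:\g B:\partial_{\xi_i}r .
\]
For $\g B\in\T_2$, this component vanishes too. The component of degree $-3$ is
\[
\frac12\sum_{i,j}\partial_i\partial_j\e:\g B:\partial_{\xi_i}\partial_{\xi_j}r+(\text{a linear form in }\nabla\e),
\]
and its coefficients belong to $K_0(\xi)$. This defines the $n$ forms and proves the first property.

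\emph{Independence.} The forms of the second group vanish on $J_3$. On $\cH_2$ for the second group, and on $\cH_3$ for the third one, the form attached to $\g B$ is a multiple of
\begin{equation}\label{eq:tau}
h\mapsto\tau(\partial_y):\cE(h),\qquad \tau(\zeta):=\g B:(\zeta\cdot\nabla_\xi)^{j-1}r,\qquad h\in\cH_j .
\end{equation}
By Euler's identity and the definition of $\T_{j-1}$, we have $\tau(\zeta+t\xi)=\tau(\zeta)$.

Suppose that \eqref{eq:tau} vanishes on $\cH_j$ for some $\g B\in\T_{j-1}$. By duality, $\tau(\zeta)\zeta=A(\zeta)w(\zeta)$ for a polynomial vector $w$. Replace $\zeta$ by $\zeta+t\xi$. The left-hand side has degree at most one in $t$. The right-hand side has degree at least two unless $w=0$, because $A(\xi)$ is invertible. Hence
\[
\tau(\zeta)\zeta=\tau(\zeta)\xi=\g 0 .
\]
If $d=2$, this gives $\tau=0$. If $d=3$, it gives $\tau(\zeta)=f\,\nu\otimes\nu$, where $\nu:=\xi\times\zeta$ and $f$ is a polynomial in $\zeta$ of degree $j-3$. So $f=0$ when $j=2$. When $j=3$ and $f\neq0$, the matrices $\nu\otimes\nu$ belong to the range of $\g B$. They are then orthogonal to $U$, since $\g B$ is symmetric. This means that $(b\cdot\nu)\,\nu=\g 0$ for all $\nu\perp\xi$, so that $b$ is parallel to $\xi$. By \eqref{eq:biso}, this is false for an isotropic tensor, hence for the generic one. In all cases, $\tau=0$.

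For $j=2$, we conclude that $\g B\in\T_2$. For $j=3$, we conclude that $\g B$ annihilates $r$ and its $\xi$-derivatives of order at most two. These matrices span $\Sy$ for the generic tensor. Indeed, this is a Zariski-open condition on $\g C$, which is unchanged when $r$ is multiplied by a nonzero scalar function. In \eqref{eq:biso}, a multiple of $r$ tends to $\xi\otimes\xi$ as $\kappa\to\infty$, and the second derivatives of $\xi\otimes\xi$ span $\Sy$. Thus $\g B=0$.

The forms of the second group are therefore independent on $J_2/J_3$, and those of the third group are independent on $J_3$. This proves the independence of all the $\phi_i$.

\emph{The common kernel.} The first group shows that $S\subset J_2\otimes K_0(\xi)$. Define
\begin{equation}\label{eq:plate}
\cP_j(\xi):=\{h\in\cH_j\ :\ \cE(h)=0\text{ on the hyperplane }\xi\cdot y=0\}.
\end{equation}
Since $\tau$ is invariant along $\xi$, the operator $\tau(\partial_y)$ only involves derivatives tangent to this hyperplane. Thus \eqref{eq:tau} vanishes on $\cP_j(\xi)$. It follows that $\cP_3(\xi)\subset S$. Moreover, every element of $\cP_2(\xi)$ has a lift in $S$, because the forms of the third group are independent on $J_3$. By Lemma \ref{lem:plate}, $\cP_j(\xi)$ spans $\cH_j$. Hence a linear form on $J_2$ that vanishes on $S$ vanishes on $J_3$, and then on $J_2/J_3$.
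\end{proof}

\begin{proposition}\label{prop:H}
In model (M3), if $m=n+1$, there is a linear map $H$ of $\Sy\otimes F$ such that $\tilde\e^\ell=H\e^\ell$ for all $\ell$.
\end{proposition}

\begin{proof}
By \eqref{eq:dims}, the $z^\ell$ form a basis of a generic subspace $W$ of $J$ of dimension $n+1$. Then $W_2:=W\cap J_2$ is a generic subspace of $J_2$. Its codimension in $J_2$ is $\dim J-n-1=\dim S-1$. By Lemma \ref{lem:bertini}, $S\cap W$ is a line, and this line spans $W_2$.

In particular the $n$ vectors $g_i:=(\phi_i(z^\ell))_\ell$ are independent, and Lemma \ref{lem:tangent} applies with $F_0=\R$. The map $\g B\mapsto\g B:\tilde r$ is onto. Hence, for each pair of indices $(a,a')$, the vector $(\tilde\e^\ell_{aa'})_\ell$ belongs to the span of the $g_i$.

This vector defines a linear form on $W\otimes F$ that does not depend on $\xi$ and vanishes on $S\cap W$. It therefore vanishes on $W_2$, and it factors through $W/W_2\simeq\Sy$.
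\end{proof}

\begin{proposition}
In model (M3), if $m=n+1$, then the competitor is trivial.
\end{proposition}

\begin{proof}
Call $\sigma^\ell:=\g C:\e^\ell$. By \eqref{eq:dims}, $W$ projects onto $J/J_3$. This means that the tuples $(\sigma^\ell,\partial_1\sigma^\ell,\dots,\partial_d\sigma^\ell)$ span the space
\begin{equation}\label{eq:jets}
\Big\{(s,s_1,\dots,s_d)\in(\Sy\otimes F)^{d+1}\ :\ \sum_is_ie_i=\g 0\Big\}.
\end{equation}
Any first-order linear relation satisfied by all the $\sigma^\ell$ therefore holds on \eqref{eq:jets}.

By Proposition \ref{prop:H}, $\tilde{\g C}:\tilde\e^\ell=G\sigma^\ell$ for a linear map $G$, and $\div(G\sigma^\ell)=\g 0$. Taking $s=0$ in \eqref{eq:jets}, we see that $\sum_i(Gs_i)e_i$ vanishes whenever $\sum_is_ie_i$ does. So there is a $d\times d$ matrix $X$ with $Gs=Xs$ for all $s$. As $Xs$ is symmetric for every symmetric $s$, we get $X=\beta I$. Then $\sigma^\ell\nabla\beta=\g 0$, and $\nabla\beta=\g 0$.

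The fields $\g w^\ell:=\tilde{\g u}^\ell-\g u^\ell$ now satisfy
\[
\cE(\g w^\ell)=\g Z:\sigma^\ell,\qquad \g Z:=\beta\tilde{\g C}^{-1}-\g C^{-1}\in\T\otimes F .
\]
Let $Z^{ij}$ be the symmetric matrix such that $\cE(\g w^\ell)_{ij}=Z^{ij}:\sigma^\ell$. Since $w^\ell_d=0$, we have $Z^{dd}=0$ and, for $i,j<d$,
\[
\partial_d\cE(\g w^\ell)_{ij}-\partial_i\cE(\g w^\ell)_{jd}-\partial_j\cE(\g w^\ell)_{id}=0 .
\]
Using \eqref{eq:jets} with $s=0$ again, we find vectors $v^{ij}$ such that
\begin{equation}\label{eq:Z}
\zeta_dZ^{ij}-\zeta_iZ^{jd}-\zeta_jZ^{id}=v^{ij}\odot\zeta\qquad\text{for all }\zeta .
\end{equation}

Let $d=3$. For $i=j$, one coordinate of $\zeta$ is absent from the left-hand side of \eqref{eq:Z}. This forces $v^{ii}=\g 0$, and then $Z^{ii}=Z^{i3}=0$. The equation for $(i,j)=(1,2)$ becomes $\zeta_3Z^{12}=v^{12}\odot\zeta$, and the same argument gives $Z^{12}=0$.

Let $d=2$ and $v:=v^{11}$. Then $Z^{11}=v\odot e_2$ and $Z^{12}=-\frac12v\odot e_1$. The symmetry of $\g Z$ gives
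\[
v_2=Z^{11}_{22}=Z^{22}_{11}=0,\qquad \tfrac12v_1=Z^{11}_{12}=Z^{12}_{11}=-\tfrac12v_1,
\]
so that $v=\g 0$.

In both cases $\g Z=0$. This means that $\tilde{\g C}=\beta\g C$ and $\cE(\g w^\ell)=0$.
\end{proof}

The proof of Theorem \ref{theo:alg} is complete.

\section{Minimal number of measurements}\label{sec:sharp}

We now show that generic local uniqueness fails with one field less.

\begin{theorem}\label{theo:sharp}
Consider one of the models (M1)--(M3), and let $1\leq m\leq n$. There is a nonzero $P'\in\cR$ with the following property. Let $(\g C,\g u)$ be an analytic state, and let $x_0$ be a point where $P'(\g C,\g u)\neq0$. Then, in a neighborhood of $x_0$, there is an analytic state with the same axial components whose tensor is not a constant multiple of $\g C$.
\end{theorem}

\begin{proof}
Let $K_\ax\subset K$ be the differential subfield generated by $u^1_d,\dots,u^m_d$. We use the rings $\cD$ and $\Psi$ over $F=K$.

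\emph{Step 1. The $\partial^\gamma\mu_k$ generate an extension of $K_\ax$ of infinite transcendence degree.} The differentials of the free derivatives are a basis of $\Omega_{K/\R}$. Hence $\cM:=\Omega_{K/K_\ax}$ is the $\cD$-module with the $\nu:=n+(d-1)m$ generators $\delta\mu_k$ and $\delta u^\ell_i$, $i<d$, and with the $dm$ linearized elasticity equations as relations. Since $dm\leq\nu$, we can add zero rows and write $\cM=\cD^\nu/\cD^\nu\Pi$ with a square matrix $\Pi$.

Suppose that the transcendence degree is finite. The submodule generated by the $\delta\mu_k$ then has finite dimension over $K$. For each $k$ and for $i=1,2$, there is a nonzero $a_i\in K[\partial_i]$ such that $a_i\,\delta\mu_k=0$. So the $\delta\mu_k$ vanish in $\Psi\otimes_\cD\cM$. The $\delta u^\ell_i$ vanish there too, because $L$ is invertible. Thus $\Pi$ is invertible over $\Psi$.

Let $Y$ be the row of $\Pi^{-1}$ that corresponds to $\delta\mu_k$. The relations $a_i\,\delta\mu_k=0$ say that $a_1Y$ and $a_2Y$ belong to $\cD^\nu$. By Lemma \ref{lem:division}, $Y\in\cD^\nu$, which means that $\delta\mu_k=0$ in $\cM$. But the scalings $\g C\mapsto t\g C$ are automorphisms of $K$ that fix $K_\ax$ and move $\mu_k$. So $\mu_k$ is transcendental over $K_\ax$, and $\delta\mu_k\neq0$. This is a contradiction.

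It follows that at least one of the elements
\begin{equation}\label{eq:invariants}
\mu_k/\tr\g C,\qquad \partial_i\tr\g C/\tr\g C
\end{equation}
is transcendental over $K_\ax$, since otherwise the transcendence degree would be at most one. We call it $\vartheta$.

\emph{Step 2. Analytic solutions.} We use the existence theory of Riquier and Ritt \cite[Chapters VIII and IX]{ritt}, \cite{rosenfeld}, in the following form. Rank the derivatives of the unknowns $(\mu_k,u^\ell_i)_{i<d}$ by total order, then lexicographically, then by unknown. The differential relations satisfied by these unknowns over $K_\ax$ have a finite characteristic set $\Lambda$. The derivatives that are not derivatives of a leader of $\Lambda$ are called parametric, and they form a transcendence basis of $K$ over $K_\ax$. Where its initials and separants do not vanish, $\Lambda$ can be solved for its leaders, is passive, and implies \eqref{eq:elas}. Finally, an analytic passive system has an analytic solution for every convergent choice of the Taylor coefficients given by the parametric derivatives.

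As $\vartheta$ is transcendental over $K_\ax$, there is a parametric derivative $s$ such that $\partial\vartheta/\partial s\neq0$ in $K$. The passivity of $\Lambda$, and the fact that it implies \eqref{eq:elas}, are expressed by finitely many identities. Let $P'\in\cR$ be the product of the denominators that occur in them, and of the numerators and denominators of the initials, of the separants and of $\partial\vartheta/\partial s$.

Consider an analytic state with $P'\neq0$ at $x_0$. We insert its axial components in $\Lambda$, and solve for the leaders near the values that they take on this state. We then change the value of $s$ at $x_0$ by a small amount, and keep the other parametric derivatives. This gives an analytic solution of \eqref{eq:elas} near $x_0$ with the same axial components. Its tensor is still positive, and the value $\vartheta(x_0)$ has changed. Since the quantities \eqref{eq:invariants} are invariant under constant scalings, this tensor is not a constant multiple of $\g C$.
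\end{proof}

The density argument in the proof of Theorem \ref{theo:main} applies to $P'$. Hence, for a dense set of analytic tensors and loads, uniqueness from $n$ axial fields fails near every point outside a proper analytic subset of $\Omega$.

\section{Concluding remarks}

For the three models considered here, the lateral displacements are generically redundant. One more axial field than there are parameter maps determines both the tensor and the full strain, in any subdomain. This number is optimal for reconstructions that only use local data.

The result has limits. It concerns smooth generic media, and Example \ref{ex:homog} shows that it cannot hold for all media. In particular it does not cover piecewise constant maps. The polynomial $P$, the order $k_0$ and the exponent $\theta$ come from an existence argument and are not explicit. An explicit non-degeneracy condition, even for model (M1), would be a useful step towards a numerical method.

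\appendix

\section{Technical results}

\subsection{Generic linear sections}

The following lemma is a form of Bertini's theorem.

\begin{lemma}\label{lem:bertini}
Let $E$ be a finite-dimensional space over a field $k$, and let $S\subset E\otimes k(\xi)$ be a subspace of dimension $s$ that spans $E$. If $W$ is a generic subspace of $E$ of codimension $c\leq s-1$, then $S\cap W$ has dimension $s-c$ and spans $W$.
\end{lemma}

\begin{proof}
By induction, we may assume that $c=1$ and $s\geq2$. Then $W=\ker\phi$, where the coefficients of $\phi$ are indeterminates over $k$. Let $k'$ be the field that they generate. The form $\phi$ does not vanish on $S$, which gives the dimension.

Choose independent polynomial vectors $v_1,v_2\in S$, each with coprime entries. The polynomials $\phi(v_1)$ and $\phi(v_2)$ are linear in $\phi$ and irreducible in $k[\phi,\xi]$, and they are not proportional. So they are coprime in $k'[\xi]$.

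Let $\psi$ be a linear form over $k'$ that vanishes on $S\cap W$. Then $\psi=f\phi$ on $S$ for some $f\in k'(\xi)$. By coprimality, $f$ is a polynomial. Since $\deg\psi(v_1)\leq\deg v_1=\deg\phi(v_1)$, it is a constant. The form $\psi-f\phi$ vanishes on $S$, so it is zero, and $\psi$ vanishes on $W$.
\end{proof}

\subsection{Polynomial solutions whose strain vanishes on a hyperplane}

\begin{lemma}\label{lem:plate}
For the generic tensor of model (M3) and for $j=2,3$, the space $\cP_j(\xi)$ defined in \eqref{eq:plate} spans $\cH_j$.
\end{lemma}

\begin{proof}
When $A(\xi)$ is invertible, an element of $\cH_j$ is uniquely determined by its class modulo $(\xi\cdot y)^2$, and this class is arbitrary. The condition in \eqref{eq:plate} depends only on this class. So $\cH_j$ and $\cP_j(\xi)$ are algebraic vector bundles over the set of pairs $(\g C,\xi)$ with $\det A(\xi)\neq0$. It is therefore enough to find one real tensor for which the sum $\cP$ of the spaces $\cP_j(\xi)$, over all real $\xi\neq0$, is equal to $\cH_j$. We take a positive isotropic tensor. Then $\cP$ is invariant under rotations.

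Let $d=2$. We use the complex notation $w=y_1+iy_2$ and $h=h_1+ih_2$. By Kolosov's formula \cite{musk}, $\cH_j$ consists of the fields
\[
h=\varkappa\,c\,w^j-j\,\bar c\,w\bar w^{j-1}+c'\,\bar w^j,\qquad c,c'\in\mathbb C,\qquad \varkappa:=\frac{\lambda+3\mu}{\lambda+\mu}.
\]
The rotations act on $c$ and $c'$ with weights of absolute values $j-1$ and $j+1$. These are two non-isomorphic irreducible real representations. For $c=i$ and $c'=-i(j-1)$, both $\partial_{\bar w}h$ and $\operatorname{Re}\partial_wh$ vanish on the real axis, and so does the strain. This element of $\cP$ has two nonzero components. Hence $\cP=\cH_j$.

Let $d=3$, and consider the chain
\[
\cH_j\supset\{\div h=0\}\supset\{\div h=0,\ \curl h=0\}.
\]
The divergence, the potential of the curl and the potential of $h$ embed the three successive quotients in the spaces of spherical harmonics of degrees $j-1$, $j$ and $j+1$. These spaces are irreducible, so it suffices to find an element of $\cP$ that is nonzero in each quotient. By the case $d=2$, $\cP$ contains all the plane strain solutions of degree $j$. They include a field with nonzero divergence and the gradient of a nonzero harmonic polynomial. Finally, with $f:=\operatorname{Re}(y_1+iy_2)^j$, the field $h:=y_3\nabla f-fe_3$ is harmonic and divergence free. Its curl is nonzero, and its strain is $y_3\nabla^2f$.
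\end{proof}

\subsection{A division lemma}

\begin{lemma}\label{lem:division}
Let $Y\in\Psi$. If $a_1\circ Y$ and $a_2\circ Y$ belong to $\cD$ for some nonzero $a_1\in F[\partial_1]$ and $a_2\in F[\partial_2]$, then $Y\in\cD$.
\end{lemma}

\begin{proof}
If $Y\neq0$, its principal part becomes a polynomial after multiplication by a power of $\xi_1$, and also after multiplication by a power of $\xi_2$. So it is a polynomial, and the order of $Y$ is nonnegative. Subtracting this principal part lowers the order and preserves the hypothesis. After finitely many steps we reach zero.
\end{proof}

\end{document}
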